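\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\x}[1]{\textup{\textbf{(#1)}}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}\nopagebreak}
\newcommand{\itm}[1]{\par\medskip{\bf #1}\ }
\newcommand{\pf}{\par\smallskip{\sc Proof}. }
\newcommand{\qed}{\hfill$\square$\par}

\title{A short proof of the Karpov--Nogin theorem\\ on three-block exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
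Karpov and Nogin classified the complete 3-block exceptional collections on
Del Pezzo surfaces by means of fourteen Markov-type equations. We give a short
proof of the whole classification: the equations, reduction to a minimum
solution, existence, transitivity of the Weyl group, and the number of orbits.
The equation says that three differences of slopes add up to $K^2$, the descent
is governed by the triangle inequality, and a single blow-up rule produces all
the collections. The number of orbits is the order of the Weyl group divided by
the factorials of the block lengths and by an explicit factor $1$, $2$ or $3$.
\end{abstract}

\sect{Introduction}

Let $S$ be a complex Del Pezzo surface with canonical class $K$ and degree
$k=K^2$. A sheaf $E$ on $S$ is {\it exceptional\/} when
$\Ext^\bullet(E,E)=\mathbb C$. A sequence of such sheaves is an {\it
exceptional collection\/} when all Ext groups from later terms to earlier ones
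vanish, and it is {\it complete\/} when it generates $D^b(S)$. A {\it block\/}
is a nonempty set of exceptional sheaves with no Ext groups between distinct
members; its cardinality is its {\it length}. Throughout, a {\it $3$-block
collection\/} means a complete exceptional collection
$$
(\EE,\FF,\GG)=(E_1,\dots,E_\alpha,F_1,\dots,F_\beta,G_1,\dots,G_\gamma)
$$
divided into three blocks. The order inside a block is disregarded unless the
collection is said to be {\it numbered}.

Rudakov related exceptional bundles on $\PP^2$ to the Markov equation, and found
a similar equation for the quadric [17, 18]. Karpov and Nogin [10] extended this
to 3-block collections on all Del Pezzo surfaces. We combine their main results
into one statement. In it, $B_3$ is the braid group acting by mutations of
blocks, $W$ is the Weyl group of $S$, a {\it twist\/} is tensoring by a line
bundle, and ``the table'' is that of Sec.~3.3.

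\itm{Theorem {\rm(Karpov--Nogin)}.}
(a) {\it The sheaves of a $3$-block collection are locally free, and their rank
is constant on each block. The three ranks $x,y,z$ satisfy
\begin{equation}\label{markov}
\alpha x^2+\beta y^2+\gamma z^2=\sqrt{k\alpha\beta\gamma}\;xyz,
\end{equation}
and the square root is an integer.}

(b) {\it The lengths $\{\alpha,\beta,\gamma\}$ occurring on $S$ are exactly
those listed for $S$ in the table. For these lengths, taken in any order, every
positive integer solution of\/ \eqref{markov} comes from a $3$-block
collection.}

(c) {\it Every $B_3$-orbit contains a collection whose lengths and ranks form a
row of the table. These ranks have the least sum among the positive integer
solutions of\/ \eqref{markov}.}

(d) {\it The group $W$ acts on $3$-block collections, and the action commutes
with mutations. Two collections with the same lengths and ranks differ by an
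element of $W$ and a twist. Thus $W$ and the twists permute transitively the
$B_3$-orbits with given $\{\alpha,\beta,\gamma\}$.}

(e) {\it Up to twist, the number of these orbits is
$$
\frac{|W|}{\varepsilon\,\alpha!\,\beta!\,\gamma!},
$$
where $\varepsilon=3$ in row\/ \x{6.1}, $\varepsilon=2$ in rows\/ \x5, \x{7.1},
\x{7.2}, and $\varepsilon=1$ in all other rows.}

\medskip
In [10], equation \eqref{markov} is obtained by constructing the dual collection
and evaluating two pairings of functionals on $K_0(S)$. The descent is treated
separately for four equations, to which the other ten are reduced. Existence is
shown by twelve individual sequences of mutations. The action of $W$ is defined
through the Kuleshov--Orlov constructivity theorem [12]. Transitivity is then
proved by induction, running the twelve constructions backwards, and the orbits
are counted by a recursion involving configurations of $(-1)$-curves. We know of
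no other complete proof. The closest recent works are those of Bousseau [5] and
of Nordskova and Van den Bergh [14]. They concern all geometric helices, under a
different class of mutations, and rest on the classification of certain lattice
polygons together with birational geometry of log Calabi--Yau surfaces or a
computer search.

The purpose of this paper is to prove (a)--(e) directly from the general facts
recalled in Secs.~1.2 and 2.1. No result of [10] is assumed, and neither the
constructivity theorem nor its numerical analogue [16] is used. In Sec.~3 we
expand the class of a point in the given basis. This computes the difference of
slopes of adjacent blocks, from which both \eqref{markov} and the Gram matrix
follow. One descent then serves all fourteen equations. In Sec.~4 the same slope
formula gives a blow-up rule that requires no calculation of bundles or Chern
classes. In Sec.~5 we see that $\Pic S\rtimes W$ acts simply transitively on the
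numbered collections with given lengths and ranks. This replaces both the
induction and the recursion, and gives the numbers of [10] in the closed
form~(e).

Several ideas are borrowed. From [10] come the proof of Lemma 1.3, the identity
\eqref{point} (derived here differently), and the use of helices to find
$\varepsilon$. So does the idea of blowing up and merging two blocks: the move
in Lemma 4.2 appears there in particular cases, such as \x5 and \x{7.3}, and our
observation is that it suffices in all cases. Adding three slope differences
parallels the R-charge computation of Herzog and Walcher [9]. The four triples
of Lemma 3.4 are known; see Benvenuti and Hanany [3], Hausen and Kir\'aly [8],
and, for their toric meaning, Hacking and Prokhorov [7]. Lemma 5.1 is also known
[11, Lemma 2.10], and it is used to compare collections with equal Gram matrices
in [5] and [14, Sec.~4.3]. All these points are proved below.

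\sect{1. Preliminaries}

\itm{1.1. Notation.}
The surface $S$ is either $\PP^1\times\PP^1$ or a blow-up $X_n$ of the plane at
$n=9-k$ points. For $v\in K_0(S)$ we write $r(v)$ for the rank,
$d(v)=-K\cdot c_1(v)$ for the degree, $\chi(v)=\chi(\OO,v)$, and
$\mu(v)=d(v)/r(v)$ when $r(v)\ne0$. A twist by $-K$ increases $\mu$ by $k$. The
map $(r,c_1,\chi)$ identifies $K_0(S)$ with $\ZZ\oplus\Pic S\oplus\ZZ$, a free
group of rank $12-k$. The classes of a complete exceptional collection form a
basis of it. By Riemann--Roch, the Euler form is
\begin{equation}\label{rr}
\chi(u,v)=r(u)\chi(v)+r(v)\chi(u)-r(u)r(v)-r(v)d(u)-c_1(u)\cdot c_1(v).
\end{equation}
It is nondegenerate, and on classes of rank zero it equals
$-c_1(u)\cdot c_1(v)$. The class $p$ of a point satisfies
$\chi(p,v)=\chi(v,p)=r(v)$. For an exceptional pair $(E,F)$ we get
\begin{equation}\label{skew}
\chi(E,F)=\chi(E,F)-\chi(F,E)=r(E)d(F)-d(E)r(F),
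\end{equation}
which is $r(E)r(F)(\mu(F)-\mu(E))$ if both ranks are positive.

The {\it Weyl group\/} $W$ is the group of isometries of $\Pic S$ fixing $K$. We
let it act on $K_0(S)$ through $c_1$, leaving $r$ and $\chi$ unchanged. By
\eqref{rr} it preserves the Euler form.

\itm{1.2. Known facts.}
We use the following results, and the formalism of mutations in Sec.~2.1.

(i) [12, 2.9--2.11] An exceptional object of $D^b(S)$ is a shift of a sheaf. An
exceptional sheaf is locally free or is a line bundle on a $(-1)$-curve; in the
second case $(r,d)=(0,1)$. For an exceptional pair of sheaves $(E,F)$, at most
one group $\Ext^i(E,F)$ is nonzero. In particular, the pair is a block if
$\chi(E,F)=0$.

(ii) [6] Exceptional bundles on $S$ are $\mu$-stable.

(iii) [1] A simple bundle on an elliptic curve has coprime rank and degree.

(iv) [2, 15] Let $X_n\to\PP^2$ be a blow-down with exceptional curves
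$\ell_1,\dots,\ell_n$, and let $h$ be the pull-back of a line. Then
$$
\big(\OO_{\ell_1}(-1),\dots,\OO_{\ell_n}(-1),\OO,\OO(h),\OO(2h)\big)
$$
is a complete exceptional collection. So is
$(\OO,\OO(1,0),\OO(0,1),\OO(1,1))$ on the quadric. We call these collections
{\it standard}. Derived pull-back along a blow-up is fully faithful.

(v) [13, Chapter IV] On $X_n$, any $w\in W$ takes $(h,\ell_1,\dots,\ell_n)$ to
the corresponding classes of another blow-down to $\PP^2$. On the quadric, $W$
permutes the two rulings. For $\PP^2$, $\PP^1\times\PP^1$, $X_3,\dots,X_8$ the
order of $W$ is $1$, $2$, $12$, $120$, $1920$, $51840$, $2903040$, $696729600$.

\itm{1.3. Lemma.}{\it Rank and degree are constant on a block.}

\pf Let $Z\in|{-K}|$ be a smooth elliptic curve and $E$ an exceptional bundle.
Since $\Ext^1(E,E(K))=\Ext^1(E,E)^*=0$, every endomorphism of $E|_Z$ lifts to
$E$. So $E|_Z$ is simple, and $r(E)$, $d(E)$ are coprime. Thus for any
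exceptional sheaf the vector $(r,d)$ is primitive, with first nonzero coordinate
positive. Within a block these vectors are proportional by \eqref{skew}, hence
equal.\qed

\itm{1.4. Lemma.}{\it Exceptional bundles $E,E'$ with the same class in $K_0(S)$
are isomorphic.}

\pf Stability gives $\Ext^2(E,E')=\Hom(E',E(K))^*=0$. As $\chi(E,E')=1$, there
is a nonzero map $E\to E'$, and by stability it is injective. Its determinant is
a nonzero section of a trivial line bundle, so it vanishes nowhere.\qed

\sect{2. Mutations of blocks}

\itm{2.1. Mutations {\rm(see [4])}.}
For an exceptional collection $\EE$, left mutation through $\EE$ is an
equivalence $L_\EE\colon{}^\perp\EE\to\EE^\perp$, and right mutation $R_\EE$ is
its inverse. They take blocks to blocks. By 1.2(i), we can and always do shift a
mutated exceptional object so that it is a sheaf. For adjacent blocks $\EE,\FF$
of an exceptional collection,
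\begin{equation}\label{mut}
\pm[L_\EE F_j]=\sum_i\chi(E_i,F_j)[E_i]-[F_j],\qquad
\pm[R_\FF E_i]=\sum_j\chi(E_i,F_j)[F_j]-[E_i].
\end{equation}
The signs are determined by the condition that an exceptional sheaf has $r>0$ or
$(r,d)=(0,1)$.

Replacing $(\EE,\FF)$ by $(L_\EE\FF,\EE)$ or by $(\FF,R_\FF\EE)$ is a composition
of mutations of single sheaves. It preserves exceptionality and completeness and
commutes with twists. Applied to the blocks in positions $i$ and $i+1$, these
operations are denoted by $L_i$ and $R_i$. They are mutually inverse and satisfy
the braid relations. Finally, mutating the first block $\EE$ of a complete
collection through all the others turns it into $\EE(-K)$.

\itm{2.2. Rotations and flips.}
On 3-block collections the {\it rotation\/} $T=R_2R_1$ acts by
$$
T(\EE,\FF,\GG)=(\FF,\GG,\EE(-K)),
$$
so $T^3$ is a twist. We follow each block through a sequence of mutations as one
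follows a string of a braid. To {\it flip\/} a block, rotate the collection until
that block is in the middle and apply $R_2$. This is well defined on collections
taken up to rotation, that is, on helices. The braid relation gives
$$
L_1=T^{-1}R_2,\qquad R_1=TR_2T^{-1},\qquad L_2=T^{-2}R_2T.
$$
Hence, up to rotation, each of $L_1,L_2,R_1,R_2$ is the flip of the block which
it changes. Since $L_2R_2={\rm id}$, flipping the same block twice is the
identity up to rotation.

\sect{3. The Markov-type equations and their solutions}

Let $(\EE,\FF,\GG)$ be a 3-block collection. By Lemma 1.3 its blocks have
well-defined ranks $x,y,z$. We call $(\alpha,\beta,\gamma;x,y,z)$ its {\it
signature}, and regard it as an ordered triple of pairs (length, rank). The {\it
weights\/} of the blocks are
$$
A=k\alpha x^2,\qquad B=k\beta y^2,\qquad C=k\gamma z^2.
$$

\itm{3.1. Proposition.}{\it The ranks $x,y,z$ are positive, and}
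\begin{gather}
\mu(\FF)-\mu(\EE)=k\,\frac{A+B+C}{AB},\label{gap}\\
(A+B+C)^2=ABC.\label{sq}
\end{gather}

\pf By \eqref{skew} and Lemma 1.3, $c=\chi(E_i,F_j)$ is independent of $i$ and
$j$. Write the class of a point as
$p=\sum e_i[E_i]+\sum f_j[F_j]+\sum g_l[G_l]$. Semiorthogonality gives
$$
x=\chi(p,E_i)=e_i,\qquad z=\chi(G_l,p)=g_l,\qquad y=\chi(p,F_j)=\alpha xc+f_j.
$$
The equality $r(p)=0$ therefore reads
\begin{equation}\label{point}
\alpha x^2+\beta y^2+\gamma z^2=\alpha\beta\,xy\,c.
\end{equation}
The left side is positive, because a basis of $K_0(S)$ cannot consist of classes
of rank zero. So $x,y>0$, and after a rotation $z>0$ as well. Substituting
$c=xy(\mu(\FF)-\mu(\EE))$ in \eqref{point} gives \eqref{gap}.

Apply \eqref{gap} to the collection and its next two rotations. This computes the
three successive differences of $\mu(\EE),\mu(\FF),\mu(\GG),\mu(\EE)+k$. Their
sum is $k$, so
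$$
1=(A+B+C)\Big(\frac1{AB}+\frac1{BC}+\frac1{CA}\Big)=\frac{(A+B+C)^2}{ABC}.
\eqno\square
$$

Equation \eqref{markov} is the square root of \eqref{sq} divided by $k$. It shows
that $\sqrt{k\alpha\beta\gamma}$ is rational, hence an integer. With 1.2(i), this
proves part (a) of the theorem.

\itm{3.2. Corollary.}{\it The signature determines the Gram matrix of the Euler
form in the basis given by the collection. We have
$[L_\EE F_j]=c\sum_i[E_i]-[F_j]$, and the flip of $\FF$ changes its rank and
weight to}
\begin{equation}\label{vieta}
y'=\frac{\alpha x^2+\gamma z^2}{\beta y},\qquad
B'=\frac{(A+C)^2}{B}=AC-2A-2C-B.
\end{equation}

\pf The first assertion follows from \eqref{skew} and \eqref{gap}, the latter
applied also to the rotated collection. By \eqref{point}, the class
$c\sum[E_i]-[F_j]$ has rank $\alpha xc-y=y'>0$, which fixes the sign in
\eqref{mut}. The last equality in \eqref{vieta} is \eqref{sq}.\qed

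\smallskip
Thus {\it a flip lowers, preserves or raises the weight of a block according as
that weight is greater than, equal to or less than the sum of the other two.}

\itm{3.3. The fourteen equations.}
We know that $k+\alpha+\beta+\gamma=12$ and that $k\alpha\beta\gamma$ is a
square. Of the fifteen partitions of $12$ into four parts, those with square
product are
$$
(9,1,1,1),\quad(8,2,1,1),\quad(6,3,2,1),\quad(5,5,1,1),\quad(4,4,2,2),\quad(3,3,3,3).
$$
Choosing which part is $k$ gives the rows below, labelled as in [10]. In each row
we record one solution of \eqref{markov} and its weights.

\begin{center}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Row&Surface&$k$&$(\alpha,\beta,\gamma)$&$(x,y,z)$&$(A,B,C)$\\ \hline
\x1&$\PP^2$&9&$(1,1,1)$&$(1,1,1)$&$(9,9,9)$\\
\x2&$\PP^1\times\PP^1$&8&$(1,1,2)$&$(1,1,1)$&$(8,8,16)$\\
\x3&$X_3$&6&$(1,2,3)$&$(1,1,1)$&$(6,12,18)$\\
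\x4&$X_4$&5&$(1,1,5)$&$(1,2,1)$&$(5,20,25)$\\
\x5&$X_5$&4&$(2,2,4)$&$(1,1,1)$&$(8,8,16)$\\
\x{6.1}&$X_6$&3&$(3,3,3)$&$(1,1,1)$&$(9,9,9)$\\
\x{6.2}&$X_6$&3&$(1,2,6)$&$(2,1,1)$&$(12,6,18)$\\
\x{7.1}&$X_7$&2&$(1,1,8)$&$(2,2,1)$&$(8,8,16)$\\
\x{7.2}&$X_7$&2&$(2,4,4)$&$(2,1,1)$&$(16,8,8)$\\
\x{7.3}&$X_7$&2&$(1,3,6)$&$(3,1,1)$&$(18,6,12)$\\
\x{8.1}&$X_8$&1&$(1,1,9)$&$(3,3,1)$&$(9,9,9)$\\
\x{8.2}&$X_8$&1&$(1,2,8)$&$(4,2,1)$&$(16,8,8)$\\
\x{8.3}&$X_8$&1&$(2,3,6)$&$(3,2,1)$&$(18,12,6)$\\
\x{8.4}&$X_8$&1&$(1,5,5)$&$(5,2,1)$&$(25,20,5)$\\ \hline
\end{tabular}
\end{center}

The surface $X_1$ also has degree $8$, but it does not occur. Indeed, for two
sheaves $E_1,E_2$ of one block, $u=[E_1]-[E_2]$ has $r(u)=d(u)=0$ and
$c_1(u)^2=-\chi(u,u)=-2$. On $X_1$ the lattice $K^\perp$ is generated by
$h-3\ell_1$, whose square is $-8$.

\itm{3.4. Lemma.}{\it The positive integer solutions of\/ \eqref{sq} with
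$A\le B\le C\le A+B$ are}
$$
(5,20,25),\qquad(6,12,18),\qquad(8,8,16),\qquad(9,9,9).
$$

\pf Put $t=A+B-C$ and $s=(A-4)B-4A$. Then $0\le t\le A$, and subtracting
$4C(A+B)$ from both sides of \eqref{sq} gives $t^2=sC$. In particular $s\ge0$, so
$A\ge5$.

If $t=0$, then $(A-4)(B-4)=16$, which gives the first three triples.

If $t>0$, then $0<sB\le sC\le A^2$. For $A\ge9$ we have $s\ge(A-8)B\ge B$, which
forces $A=B=C$, and then $A=9$ by \eqref{sq}. For $A=5,6,7,8$, the inequalities
$0<sB\le A^2$ leave only $B=21,13,10,9$ respectively, with
$sAB=105,156,140,288$. None of these is a square, whereas
$sAB=\big(t(A+B+C)/C\big)^2$.\qed

\itm{3.5. Proposition.}{\it Fix a row of the table. Every positive integer
solution of\/ \eqref{markov}, with the lengths in any order, can be taken to the
tabulated signature by mutations. The tabulated ranks have the least possible
sum.}

\smallskip
Here mutations act on signatures as they do for collections: two adjacent pairs
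are interchanged, and the rank in one of them is changed by \eqref{vieta}. We
allow positive rational ranks at intermediate steps. By \eqref{vieta}, the
weights remain positive integers satisfying \eqref{sq}.

\pf While one weight exceeds the sum of the other two, flip it. This lowers that
weight and the corresponding rank, so the process stops, and it stops at a
permutation of one of the triples of Lemma 3.4.

The squarefree parts of the weights are always those of $k\alpha,k\beta,k\gamma$.
For the four triples they are $(5,5,1)$, $(6,3,2)$, $(2,2,1)$, $(1,1,1)$. Hence
the row determines the final triple, and the length of a block determines its
final weight. The only exception is the choice between $5$ and $20$ in rows \x4
and \x{8.4}, where the two blocks concerned have equal lengths. So we have
reached the three tabulated pairs in some order. As the ranks only went down, the
tabulated sum is minimal.

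It remains to reorder the pairs. Rotations give the cyclic permutations. If the
weights are $(9,9,9)$, two of the tabulated pairs coincide, and cyclic
permutations suffice. Otherwise the largest weight is the sum of the other two,
and mutating that block transposes two pairs without changing any rank.\qed

\smallskip
This proves part (c).

\sect{4. Existence of collections}

\itm{4.1. Definition.}
A collection is {\it constructible\/} if it is obtained from a standard one by
mutations of single sheaves. Such a collection is complete. Mutations of blocks
and reorderings inside a block preserve constructibility.

\itm{4.2. Lemma.}{\it Let $\sigma\colon X_n\to X_{n-m}$ be a blow-up of $m$
points, both surfaces being Del Pezzo. Suppose that $X_{n-m}$ has a constructible
$3$-block collection of signature $(\alpha,\beta,\gamma;1,y,1)$, where
$$
\alpha+\beta y^2+\gamma=m\alpha\gamma.
$$
Then $X_n$ has a constructible $3$-block collection of signature
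$(m,\beta,\alpha+\gamma;\alpha,y,1)$.}

\pf Let $K$ and $k$ refer to $X_n$, and let $(\EE,\FF,\GG)$ be the pull-back of
the given collection. Pull-back preserves ranks and degrees. On $X_{n-m}$, which
has degree $k+m$, formula \eqref{gap} for the twice rotated collection gives
$$
\mu(\EE)+k+m-\mu(\GG)=\frac{\alpha+\beta y^2+\gamma}{\alpha\gamma}=m.
$$
Thus $\mu(\EE(-K))=\mu(\GG)$.

Let $\LL$ be the block of the $m$ sheaves $\OO_\ell(-1)$, where $\ell$ is
contracted by $\sigma$. Placing $\LL$ before the pull-back of a standard
collection gives a standard collection. Pull-back is fully faithful and so
commutes with mutations. Hence $(\LL,\EE,\FF,\GG)$ is constructible. Mutate $\LL$
through $\EE$, and then $\EE$ through all the rest:
$$
(\LL,\EE,\FF,\GG)\longmapsto(\EE,R_\EE\LL,\FF,\GG)\longmapsto
(R_\EE\LL,\FF,\GG,\EE(-K)).
$$
The last two blocks have equal slopes. By \eqref{skew} and 1.2(i), together they
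form one block, of length $\alpha+\gamma$ and rank $1$. Finally,
$\chi(\OO_\ell(-1),E_i)=-1$ by \eqref{skew}, so $R_\EE\LL$ has rank $\alpha$ by
\eqref{mut}.\qed

\itm{4.3. Proposition.}{\it Fix a row of the table and any surface of that row.
Every positive integer solution of\/ \eqref{markov}, with the lengths in any
order, is the signature of a constructible $3$-block collection.}

\pf Mutations are invertible, so by Proposition 3.5 one constructible collection
for each row is enough. For \x1 and \x2 take the standard collection. For the
other rows apply Lemma 4.2 as follows. Each input is a solution belonging to an
earlier row, so it is already realized on a blow-down of the given surface.

\begin{center}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|cc|c|cc|}\hline
\multicolumn{2}{|c|}{Input}&$m$&\multicolumn{2}{c|}{Output}\\ \hline
\x1&$(1,1,1;1,1,1)$&3&$(3,1,2;1,1,1)$&\x3\\
\x3&$(2,1,3;1,1,1)$&1&$(1,1,5;2,1,1)$&\x4\\
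\x3&$(1,2,3;1,1,1)$&2&$(2,2,4;1,1,1)$&\x5\\
\x3&$(1,3,2;1,1,1)$&3&$(3,3,3;1,1,1)$&\x{6.1}\\
\x1&$(1,1,1;1,2,1)$&6&$(6,1,2;1,2,1)$&\x{6.2}\\
\x{6.2}&$(2,1,6;1,2,1)$&1&$(1,1,8;2,2,1)$&\x{7.1}\\
\x3&$(1,2,3;1,2,1)$&4&$(4,2,4;1,2,1)$&\x{7.2}\\
\x{6.1}&$(3,3,3;1,1,1)$&1&$(1,3,6;3,1,1)$&\x{7.3}\\
\x{7.3}&$(3,1,6;1,3,1)$&1&$(1,1,9;3,3,1)$&\x{8.1}\\
\x{6.2}&$(2,1,6;1,4,1)$&2&$(2,1,8;2,4,1)$&\x{8.2}\\
\x{6.1}&$(3,3,3;1,2,1)$&2&$(2,3,6;3,2,1)$&\x{8.3}\\
\x3&$(2,1,3;1,5,1)$&5&$(5,1,5;2,5,1)$&\x{8.4}\\ \hline
\end{tabular}
\end{center}
All twelve remaining rows appear as outputs.\qed

\smallskip
Together with Sec.~3.3, this proves part (b).

\sect{5. The Weyl group and the number of orbits}

Let $\Gamma$ be the group of automorphisms of $K_0(S)$ preserving the rank and
the Euler form. It contains $W$ and the twists.

\itm{5.1. Lemma.}{\it Every $g\in\Gamma$ is, in a unique way, an element of $W$
followed by a twist.}

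\pf The class $v=g[\OO]$ has rank $1$ and $\chi(v,v)=1$. By \eqref{rr}, such a
class is determined by its first Chern class $D$, so $v=[\OO(D)]$. After twisting
by $-D$ we may assume that $g$ fixes $[\OO]$. Then $g$ preserves $\chi(u)$ and
$d(u)=\chi(\OO,u)-\chi(u,\OO)$. It also fixes $p$, the unique class with
$\chi(p,\cdot)=r$. So it induces an automorphism $w$ of $\ker r/\ZZ p=\Pic S$.
This automorphism preserves the intersection form and the degree, that is,
$w\in W$. Now $g$ and $w$ agree on $[\OO]$ and on $\ker r$, so $g=w$. Uniqueness
holds because $W$ fixes $[\OO]$ and a nontrivial twist does not.\qed

\itm{5.2. Proposition.}{\it The action of\/ $\Gamma$ on $K_0(S)$ induces an
action on $3$-block collections which commutes with mutations. It is simply
transitive on the numbered collections of a given signature.}

\pf Write $[\tau]$ for the list of classes of a numbered collection $\tau$. By
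Proposition 4.3 there is a constructible collection $\tau_0$ of the given
signature. Any $\tau$ of this signature has the same ranks as $\tau_0$ and, by
Corollary 3.2, the same Gram matrix. Hence $[\tau]=g[\tau_0]$ for a unique
$g\in\Gamma$. By Lemma 1.4, $g$ determines $\tau$.

Conversely, we show that every $g\in\Gamma$ arises in this way. By Lemma 5.1 we
may take $g=w\in W$. The collection $\tau_0$ is obtained by mutations from a
standard one. By 1.2(v), $w$ takes the classes of that standard collection to
those of another standard collection. Apply the same mutations to the latter.
Since $w$ preserves $r$, $d$ and the Euler form, it respects \eqref{mut}, signs
included. So the resulting complete collection has classes $w[\tau_0]$. By
1.2(i) it divides into blocks as $\tau_0$ does.

Thus $\tau\mapsto[\tau]$ identifies the numbered collections of the given
signature with the free orbit $\Gamma[\tau_0]$. The resulting action commutes
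with mutations by \eqref{mut} and Lemma 1.4.\qed

\smallskip
Together with (c), this proves part (d).

\itm{5.3. Counting the orbits.}
Fix a row, and let $M$ be the set of collections with the tabulated signature,
taken up to twist. By 5.1 and 5.2 there are exactly $|W|$ numbered collections of
this signature up to twist. Two different numberings of one collection are not
twists of each other: if $\EE(D)=\EE$, then summing first Chern classes gives
$\alpha xD=0$, so $D=0$. Therefore
$$
|M|=\frac{|W|}{\alpha!\,\beta!\,\gamma!}.
$$
By (c), every orbit of $B_3\times\Pic S$ belonging to this row meets $M$. Part
(e) is thus a consequence of the next lemma.

\itm{5.4. Lemma.}{\it Each of these orbits contains exactly $\varepsilon$
elements of $M$.}

\pf In rows \x1 and \x2 we have $|M|=1$, so consider the other rows. Let $\tau$
have the tabulated signature. By Sec.~2.2, any collection in its $B_3$-orbit is
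reached, up to rotation, by a sequence of flips in which no block is flipped
twice in succession.

The weights of $\tau$ satisfy the triangle inequalities, so the first flip does
not lower a weight. After a flip which does not lower a weight, the new weight is
at least the sum of the other two, by \eqref{vieta}. The next flip is made at a
different block and therefore raises its weight strictly. By induction, so do all
later flips. Consequently the tabulated signature can occur only among the
rotations of $\tau$ and, if the weights are not $(9,9,9)$, the rotations of the
collection $\tau^*$ obtained by flipping the heaviest block.

Up to twist this leaves $T^i\tau$ and possibly $T^i\tau^*$, for $i=0,1,2$. The
first three permute the blocks of $\tau$ cyclically, and the other three realize
the odd permutations. We must keep those which preserve the signature. The table
shows that these are:
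\begin{itemize}\itemsep0pt
\item $\tau$, $T\tau$, $T^2\tau$ in row \x{6.1};
\item $\tau$ and the rotation of $\tau^*$ in which the two blocks of weight $8$
have changed places, in rows \x5, \x{7.1}, \x{7.2};
\item $\tau$ alone in all other rows.
\end{itemize}

It remains to check that the collections listed for one row are not twists of
each other. To a block $\EE$ attach the set $\Delta(\EE)$ of vectors
$$
u_i=c_1(E_i)-\frac1\alpha\sum_jc_1(E_j)\in\Pic S\otimes\mathbb Q.
$$
A twist does not change this set, and by Corollary 3.2 the flip of $\EE$ replaces
it by $-\Delta(\EE)$. The $u_i$ are first Chern classes of rational classes of
rank zero, so the Euler form computes their intersections. We find that
$u_i^2=1/\alpha-1$, that $u_i\cdot u_j=1/\alpha$ for $i\ne j$, and that vectors
attached to different blocks are orthogonal.

In particular, different blocks of length at least $2$ have different sets
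$\Delta$. This settles rows \x5, \x{6.1} and \x{7.2}, where such blocks have
changed places. In row \x{7.1} the third blocks of the two collections have the
sets $\Delta(\GG)$ and $-\Delta(\GG)$, with $\gamma=8$. These differ, since
$u_j=-u_i$ would give $u_i\cdot u_j=7/8$.\qed

\smallskip
The theorem is proved. Evaluating (e) gives the following numbers of orbits, in
agreement with [10, Sec.~5.7].

\begin{center}\small\setlength{\tabcolsep}{3.5pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|*{14}{c|}}\hline
\x1&\x2&\x3&\x4&\x5&\x{6.1}&\x{6.2}&\x{7.1}&\x{7.2}&\x{7.3}&\x{8.1}&\x{8.2}&\x{8.3}&\x{8.4}\\ \hline
1&1&1&1&10&80&36&36&1260&672&1920&8640&80640&48384\\ \hline
\end{tabular}
\end{center}

\sect{REFERENCES}

\begin{enumerate}\small\itemsep0pt
\item M.~F.~Atiyah, ``Vector bundles over an elliptic curve,'' {\it Proc.\ London
Math.\ Soc.}\ (3), {\bf7} (1957), 414--452.
\item A.~A.~Beilinson, ``Coherent sheaves on $\PP^n$ and problems of linear
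algebra,'' {\it Funct.\ Anal.\ Appl.}, {\bf12} (1978), 214--216.
\item S.~Benvenuti and A.~Hanany, ``New results on superconformal quivers,''
arXiv:hep-th/0411262.
\item A.~I.~Bondal, ``Representations of associative algebras and coherent
sheaves,'' {\it Math.\ USSR Izv.}, {\bf34} (1990), 23--42.
\item P.~Bousseau, ``Geometric helices on del Pezzo surfaces from tilting,''
arXiv:2603.22065.
\item A.~L.~Gorodentsev, ``Exceptional bundles on surfaces with a moving
anticanonical class,'' {\it Math.\ USSR Izv.}, {\bf33} (1989), 67--83.
\item P.~Hacking and Yu.~Prokhorov, ``Smoothable del Pezzo surfaces with quotient
singularities,'' {\it Compos.\ Math.}, {\bf146} (2010), 169--192.
\item J.~Hausen and K.~Kir\'aly, ``$\mathbb K^*$-surfaces of Picard number one
and integral degree,'' arXiv:2411.15079.
\item C.~P.~Herzog and J.~Walcher, ``Dibaryons from exceptional collections,''
arXiv:hep-th/0306298.
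\item B.~V.~Karpov and D.~Yu.~Nogin, ``Three-block exceptional collections over
Del Pezzo surfaces,'' {\it Izv.\ Ross.\ Akad.\ Nauk Ser.\ Mat.}, {\bf62} (1998),
No.~3, 3--38; arXiv:alg-geom/9703027.
\item J.~Krah, ``Mutations of numerically exceptional collections on surfaces,''
{\it Math.\ Z.}, {\bf307} (2024).
\item S.~A.~Kuleshov and D.~O.~Orlov, ``Exceptional sheaves on Del Pezzo
surfaces,'' {\it Russian Acad.\ Sci.\ Izv.\ Math.}, {\bf44} (1995), 479--513.
\item Yu.~I.~Manin, {\it Cubic Forms}, North-Holland (1974).
\item A.~Nordskova and M.~Van den Bergh, ``NCCRs of cones over del Pezzo
surfaces,'' arXiv:2604.11319.
\item D.~O.~Orlov, ``Projective bundles, monoidal transformations, and derived
categories of coherent sheaves,'' {\it Russian Acad.\ Sci.\ Izv.\ Math.},
{\bf41} (1993), 133--141.
\item M.~Perling, ``Combinatorial aspects of exceptional sequences on (rational)
surfaces,'' arXiv:1311.7349.
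\item A.~N.~Rudakov, ``The Markov numbers and exceptional bundles on $\PP^2$,''
{\it Math.\ USSR Izv.}, {\bf32} (1989), 99--112.
\item A.~N.~Rudakov, ``Exceptional vector bundles on a quadric,'' {\it Math.\
USSR Izv.}, {\bf33} (1989), 115--138.
\end{enumerate}

\end{document}
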